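\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Stability for power costs along segments]{Quantitative stability in optimal transport for power costs: a proof along segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the stability theorems of Mischler and Trevisan for optimal transport with cost $|x-y|^p$, $p>1$, under perturbations of the target measure. The bounds for potentials and for maps follow from one inequality: on every segment, a power of the total variation of the difference of two Kantorovich potentials is controlled by the integral of a duality gap. The argument treats all $p$ at once and involves no regularization or approximation. It also gives larger H\"older exponents for the maps, and applies to a wider class of source measures.
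\end{abstract}

\maketitle

\section{Introduction}

In numerical and statistical applications of optimal transport the target measure is usually known only approximately, and one needs to know how much this error affects the solution. Mischler and Trevisan \cite{MT26} answered this question for all power costs, with H\"older estimates that are uniform over the targets supported in a given compact set. The purpose of this note is to derive their estimates directly from Kantorovich duality.

Let $p>1$ and $c(x,y)=|x-y|^p/p$. For compactly supported probability measures $\rho$, $\mu$ on $\R^d$, the Wasserstein distance $\WW_p$ satisfies
\begin{equation}\label{eq:duality}
\frac1p\WW_p(\rho,\mu)^p=\min_{\pi}\int c\,d\pi=\max_{(\phi,\psi)}\Big\{\int\phi\,d\rho+\int\psi\,d\mu\Big\},
\end{equation}
where $\pi$ ranges over the couplings of $\rho$ and $\mu$, and $(\phi,\psi)$ over the pairs of integrable functions with $\phi(x)+\psi(y)\le c(x,y)$; both extrema are attained \cite[Theorem 5.10]{Vil09}. We write $\phi_\mu$ for the first component of any maximizing pair, normalized by $\int\phi_\mu\,d\rho=0$, and call it a Kantorovich potential. Dropping the factor $1/p$ from the cost only multiplies it by $p$. When $\rho$ is absolutely continuous, the optimal coupling is induced by a map $T_\mu$, as we recall in Section~\ref{sec:basic}.

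\subsection{Main results}

We assume that the source $\rho$ is a probability density on $\R^d$, $d\ge1$, such that
\begin{equation}\label{eq:H}\tag{H}
m\lambda\le\rho\le M\lambda\quad\text{a.e.,}
\end{equation}
where $0<m\le M<\infty$ and $\lambda:\R^d\to[0,1]$ is a Borel function with bounded support which is \emph{quasi-concave}, i.e., all the sets $\{\lambda>\tau\}$ are convex. The first result concerns potentials.

\begin{theo}\label{thm:pot}
Let $\rho$ satisfy \eqref{eq:H}, let $\YY\subseteq\R^d$ be compact and let $p>1$. There is $C=C(\rho,\YY,p)<\infty$ such that, for all probability measures $\mu$, $\nu$ on $\YY$,
\[
\|\phi_\mu-\phi_\nu\|_{L^2(\rho)}\le C\,\WW_1(\mu,\nu)^\theta,
\qquad
\theta=\begin{cases}1-\frac1p&\text{if }1<p<2,\\[2pt] \frac12&\text{if }p\ge2.\end{cases}
\]
\end{theo}

The second one concerns maps, under the same assumptions.

\begin{theo}\label{thm:map}
Let $\rho$ satisfy \eqref{eq:H}, let $\YY\subseteq\R^d$ be compact and let $p>1$. There is $C=C(\rho,\YY,p)<\infty$ such that, for all probability measures $\mu$, $\nu$ on $\YY$,
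\[
\|T_\mu-T_\nu\|_{L^2(\rho)}\le C\,\WW_1(\mu,\nu)^\theta,
\qquad
\theta=\begin{cases}\frac{p-1}{2p}&\text{if }1<p<2,\\[2pt] \frac14&\text{if }2\le p\le3,\\[2pt] \frac1{2(p-1)}&\text{if }p>3.\end{cases}
\]
\end{theo}

\begin{rem}
These statements contain the two main theorems of \cite{MT26}.

In \cite[Theorem 1.1]{MT26} the exponents are those of Theorem~\ref{thm:pot}, and $\rho$ is comparable to a log-concave density $e^{-V}$ with bounded support, where $V$ is convex and lower semicontinuous. Such a $V$ attains its minimum, so \eqref{eq:H} holds with $\lambda=e^{\min V-V}$.

In \cite[Theorem 1.2]{MT26}, $\rho$ is bounded above and below on a bounded convex support, which is \eqref{eq:H} with $\lambda$ an indicator function. The exponents there are any $\theta<\frac{(p-1)^2}{p(p+1)}$ for $1<p<2$, and $\theta=\frac1{6(p-1)}$ for $p\ge2$. Those of Theorem~\ref{thm:map} are strictly larger for every $p$, and they imply all smaller ones because $\WW_1(\mu,\nu)\le\diam(\YY)$.
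\end{rem}

\subsection{Related literature}

Most earlier work is on the quadratic cost. Stability near a Lipschitz optimal map goes back to Ambrosio and Gigli \cite{Gig11}. Bounds that are uniform in the targets were obtained in \cite{Ber21,MDC20}, and then by Delalande and M\'erigot \cite{DM23}, with exponent $1/2$ for potentials and $1/6$ for maps. In \cite{DM23,Del22,LM24} the estimate for potentials is a strong convexity property of the Kantorovich functional, deduced from the Brascamp--Lieb or the Pr\'ekopa--Leindler inequality. The proof in \cite{MT26} follows the same route. Sharp estimates in terms of $\WW_2$, again for $p=2$, are the subject of \cite{OAI26,LMa26} and are not addressed here.

Two recent lines of work are closer to our argument. First, M\'erigot \cite{Mer26} proved the exponent $1/4$ for quadratic maps and any bounded density with compact support. This exponent is optimal in that class \cite{Let26}, and the case $p=2$ of Theorem~\ref{thm:map} is a special case of his result. In the form given by Ford \cite{For26}, the method tests the Fenchel--Young gap at a nearby point, an idea also found in \cite{LN21,Car23}. The error is then bounded by the oscillation of the subdifferential on small balls, which is estimated as in \cite{CDM25}. Wang and Wang \cite{WW26} replace this last step by a Moreau--Yosida regularization and an integration by parts.

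Second, Han and Zhu \cite[Section 5]{HZ26} prove stability of potentials on sub-Riemannian manifolds from an estimate along horizontal segments. That estimate uses semiconcavity, an interpolation between the two dual potentials and a mollification. Restriction to lines was used earlier, in \cite{DM23,MT26}, to pass from potentials to maps.

\subsection{Comments on the proof technique}

We borrow from these works the use of the gap, its bound by $\WW_1$, and the reduction to segments. The way we average over segments is the classical one from the Poincar\'e inequality on convex sets and the segment inequality of Cheeger and Colding \cite{CC96}.

What we add is the following observation. If one tests the gap at $x+h$ and the optimality condition at $x-h$, the error term is a \emph{second difference} of one potential. Its integral along a segment telescopes, and is of order $|h|^2$ for any Lipschitz function. No information on second derivatives is needed, so the failure of semiconcavity for $p<2$ causes no difficulty. The outcome is Proposition~\ref{prop:segment}, which to our knowledge is new. Averaging it over all segments gives Theorem~\ref{thm:pot}, and averaging it over parallel segments gives Theorem~\ref{thm:map}.

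This replaces the entropic and semi-discrete approximations of \cite{MT26}, the Hessian computations, the Pr\'ekopa--Leindler inequality and its variant for $p<2$, the comparison of $\WW_2$ with a negative Sobolev norm, and the fractional Gagliardo--Nirenberg inequalities. Besides calculus and Jensen's inequality, we use only \eqref{eq:duality} and Rademacher's theorem.

\subsection{Extensions and open problems}

\begin{enumerate}
\item Our constant in Theorem~\ref{thm:pot} is explicit but grows exponentially with $d$. For log-concave $\rho$ and $p\ge2$, the method of \cite{MT26} gives a dimension-free constant. One may try to recover it by combining Proposition~\ref{prop:segment} with a needle decomposition.
\item We make no claim that the exponents are optimal for $p\ne2$, and we do not treat unbounded supports.
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:basic} recalls standard facts and introduces the gap. The segment estimate and Theorem~\ref{thm:pot} are proved in Section~\ref{sec:pot}, and Theorem~\ref{thm:map} in Section~\ref{sec:maps}.

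\section{Notation and basic facts}\label{sec:basic}

\subsection{General notation}

Let $\XX$ be the closure of $\{\lambda>0\}$, a compact convex set. A dilation multiplies potentials, maps and $\WW_1$ by fixed factors, so we assume throughout that
\[
\diam(\XX\cup\YY)\le1.
\]
In particular $\XX$ lies in a cube of side $1$. We set
\[
q=\frac p{p-1},\qquad s=\min\{p,2\},\qquad \kappa=\frac s{s-1}=\max\{q,2\},
\]
so that the exponent in Theorem~\ref{thm:pot} is $1/\kappa$.

For $\alpha>0$ write $v^{(\alpha)}=|v|^{\alpha-1}v$, with $0^{(\alpha)}=0$. Then $\nabla_xc(x,y)=(x-y)^{(p-1)}$, and $v\mapsto v^{(q-1)}$ is the inverse of $v\mapsto v^{(p-1)}$. We have
\begin{equation}\label{eq:holder}
|v^{(\alpha)}-w^{(\alpha)}|\le K_\alpha|v-w|^{\min\{\alpha,1\}}\qquad\text{for }|v|,|w|\le2.
\end{equation}
Indeed, for $\alpha\ge1$ the map is $C^1$. For $\alpha<1$, use the triangle inequality if $|v|\le2|v-w|$, and the mean value theorem otherwise. Integrating \eqref{eq:holder} with $\alpha=p-1$ and $K=K_{p-1}$ gives
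\begin{equation}\label{eq:taylor}
c(x+h,y)\le c(x,y)+\ang{\nabla_xc(x,y),h}+K|h|^s\qquad\text{for }x\in\XX,\ y\in\YY,\ |h|\le1.
\end{equation}

\subsection{Potentials and maps}

Let $(\phi,\psi)$ be a maximizing pair in \eqref{eq:duality}, with $\mu$ supported in $\YY$. Replace $\psi$ by $y\mapsto\inf_{x\in\XX}\{c(x,y)-\phi(x)\}$, and then $\phi$ by
\begin{equation}\label{eq:ctransform}
\phi(x)=\min_{y\in\YY}\{c(x,y)-\psi(y)\},\qquad x\in\R^d.
\end{equation}
These replacements preserve the constraint and can only increase $\phi$ on $\XX$ and $\psi$ on $\YY$. By optimality, $\phi$ changes only on a $\rho$-null set, so we may always work with such pairs. As infima of uniformly Lipschitz functions, $\psi$ is $1$-Lipschitz on $\YY$, and $\phi$ is $L$-Lipschitz on $\{x:\operatorname{dist}(x,\XX)\le1\}$, with $L=2^{p-1}$.

By Rademacher's theorem, $\phi$ is differentiable at a.e.\ $x\in\XX$. If $y$ attains the minimum in \eqref{eq:ctransform} at such a point, then $c(\cdot,y)-\phi$ is minimal at $x$, so $\nabla\phi(x)=\nabla_xc(x,y)$. Hence the minimizer is unique. Calling it $T(x)$, we have
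\begin{equation}\label{eq:contact}
\phi(x)+\psi(T(x))=c(x,T(x)),\qquad \nabla\phi(x)=\nabla_xc(x,T(x)),
\end{equation}
that is, $T(x)=x-(\nabla\phi(x))^{(q-1)}$. By \eqref{eq:duality}, every optimal coupling is concentrated on the set where $\phi(x)+\psi(y)=c(x,y)$. Thus $T=T_\mu$ is the optimal map, and $T_\sharp\rho=\mu$.

\subsection{The duality gap}

From now on we fix two probability measures $\mu_0$, $\mu_1$ on $\YY$, with $\phi_k,\psi_k,T_k$ as above and $\int\phi_k\,d\rho=0$ for $k\in\{0,1\}$. We set $u=\phi_1-\phi_0$ and
\[
G(x)=c(x,T_1(x))-\phi_0(x)-\psi_0(T_1(x))\ge0
\]
at the points $x\in\XX$ where both $\phi_0$ and $\phi_1$ are differentiable. On the remaining null subset of $\XX$ we set $G=+\infty$.

\begin{lem}\label{lem:gap}
We have $\int G\,d\rho\le2\,\WW_1(\mu_0,\mu_1)$.
\end{lem}

\begin{proof}
By \eqref{eq:contact}, $G=u+(\psi_1-\psi_0)\circ T_1$ a.e. Exchanging the indices gives a second nonnegative function, $-u-(\psi_1-\psi_0)\circ T_0$. Adding the two and integrating,
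\[
\int G\,d\rho\le\int(\psi_1-\psi_0)\,d(\mu_1-\mu_0)\le2\,\WW_1(\mu_0,\mu_1),
\]
since $\psi_1-\psi_0$ is $2$-Lipschitz on $\YY$.
\end{proof}

\section{Quantitative stability of potentials}\label{sec:pot}

Theorem~\ref{thm:pot} follows from the next inequality. Here and below, $C_p$ is the constant of Proposition~\ref{prop:segment}, which depends on $p$ only.

\begin{theo}\label{thm:pot-gap}
We have $\displaystyle\int|u|^\kappa\,d\rho\le2^dC_p\frac{M^2}m\int G\,d\rho$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Since $\kappa\ge2$, Theorem~\ref{thm:pot-gap} and Lemma~\ref{lem:gap} give
\[
\|u\|_{L^2(\rho)}\le\|u\|_{L^\kappa(\rho)}\le C\,\WW_1(\mu_0,\mu_1)^{1/\kappa}.\qedhere
\]
\end{proof}

\subsection{The estimate on a segment}

The following proposition is the core of the paper. It holds for every segment and does not involve the density of $\rho$.

\begin{prop}\label{prop:segment}
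Let $\gamma(t)=a+te$, with $|e|=1$, and suppose that $\gamma([0,\ell])\subseteq\XX$. Then
\begin{equation}\label{eq:segment}
\Big(\int_0^\ell|(u\circ\gamma)'(t)|\,dt\Big)^\kappa\le C_p\int_0^\ell G(\gamma(t))\,dt.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1 (pointwise bound).} Let $x\in\XX$ with $G(x)<\infty$, and let $|h|\le1$. In the minimum \eqref{eq:ctransform} defining $\phi_0$, use the competitor $T_1(x)$ at the point $x+h$, and the competitor $T_0(x)$ at the point $x-h$. By \eqref{eq:taylor} and \eqref{eq:contact},
\begin{align*}
\phi_0(x+h)&\le c(x+h,T_1(x))-\psi_0(T_1(x))\le\phi_0(x)+G(x)+\ang{\nabla\phi_1(x),h}+K|h|^s,\\
\phi_0(x-h)&\le c(x-h,T_0(x))-\psi_0(T_0(x))\le\phi_0(x)-\ang{\nabla\phi_0(x),h}+K|h|^s.
\end{align*}
The sum of these inequalities bounds $-\ang{\nabla u(x),h}$ by an expression that is even in $h$. Applying it to $h$ and to $-h$, we get
\begin{equation}\label{eq:pointwise}
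|\ang{\nabla u(x),h}|\le G(x)+\big[2\phi_0(x)-\phi_0(x+h)-\phi_0(x-h)\big]+2K|h|^s.
\end{equation}

\emph{Step 2 (telescoping).} We may assume that the right-hand side of \eqref{eq:segment} is finite. Then, for a.e.\ $t\in[0,\ell]$, we have $G(\gamma(t))<\infty$ and hence $(u\circ\gamma)'(t)=\ang{\nabla u(\gamma(t)),e}$. Fix $r\in(0,1]$ and put
\[
\delta(t)=\phi_0(\gamma(t))-\phi_0(\gamma(t-r)),\qquad\text{so that }|\delta|\le Lr\text{ on }[0,\ell+r].
\]
For $x=\gamma(t)$ and $h=re$, the bracket in \eqref{eq:pointwise} equals $\delta(t)-\delta(t+r)$, and
\[
\int_0^\ell\big[\delta(t)-\delta(t+r)\big]\,dt=\int_0^r\delta(t)\,dt-\int_\ell^{\ell+r}\delta(t)\,dt\le2Lr^2\le2Lr^s.
\]
Write $A=\int_0^\ell|(u\circ\gamma)'|\,dt$ and $B=2(K+L)$. Since $\ell\le1$, integrating \eqref{eq:pointwise} gives
\begin{equation}\label{eq:scale}
rA\le\int_0^\ell G(\gamma(t))\,dt+Br^s.
\end{equation}

\emph{Step 3 (choice of $r$).} We may assume $A>0$. As $A\le2L\le B$, the choice $r=(A/2B)^{1/(s-1)}$ is admissible, and it makes $Br^s=rA/2$. Then \eqref{eq:scale} reads $rA\le2\int_0^\ell G(\gamma(t))\,dt$. Since $1/(s-1)=\kappa-1$, this is \eqref{eq:segment} with $C_p=2(2B)^{\kappa-1}$.
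\end{proof}

\subsection{Averaging over segments}

\begin{proof}[Proof of Theorem~\ref{thm:pot-gap}]
For $x_0,x_1\in\XX$ and $t\in[0,1]$, let $x_t=(1-t)x_0+tx_1\in\XX$. Since $|x_1-x_0|\le1$, Proposition~\ref{prop:segment} gives
\[
|u(x_1)-u(x_0)|^\kappa\le C_p\int_0^1G(x_t)\,dt.
\]
Moreover $\lambda(x_0)\lambda(x_1)\le\min\{\lambda(x_0),\lambda(x_1)\}\le\lambda(x_t)$, because $\lambda\le1$ is quasi-concave. As $u$ has zero $\rho$-mean, Jensen's inequality and \eqref{eq:H} yield
\begin{align*}
\int|u|^\kappa\,d\rho&\le\iint|u(x_1)-u(x_0)|^\kappa\,d\rho(x_0)\,d\rho(x_1)\\
&\le C_pM^2\int_0^1\iint_{\XX\times\XX}G(x_t)\lambda(x_t)\,dx_0\,dx_1\,dt.
\end{align*}
For $t\ge1/2$, fix $x_0$ and change variables from $x_1$ to $x_t$; the Jacobian is $t^d\ge2^{-d}$. For $t<1/2$, do the same with $x_0$ and $x_1$ exchanged. Since $\XX$ has volume at most $1$, in both cases the integral over $\XX\times\XX$ is at most
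\[
2^d\int_\XX G\lambda\,dx\le\frac{2^d}m\int G\,d\rho.\qedhere
\]
\end{proof}

\section{Quantitative stability of maps}\label{sec:maps}

Proposition~\ref{prop:segment} controls the total variation of $u$ on segments, so it also bounds $\nabla u$ directly.

\begin{theo}\label{thm:grad-gap}
We have $\displaystyle\int|\nabla u|\,d\rho\le dM\Big(\frac{C_p}m\int G\,d\rho\Big)^{1/\kappa}$.
\end{theo}

\begin{proof}
Fix $j\in\{1,\dots,d\}$ and $\tau\in(0,1)$. The convex set $\{\lambda>\tau\}$ meets each line parallel to the $j$-th axis in an interval, to which \eqref{eq:segment} applies. Integrate over these lines. The projection of $\XX$ along the $j$-th axis has $(d-1)$-dimensional measure at most $1$, so Fubini's theorem and Jensen's inequality give
\[
\Big(\int_{\{\lambda>\tau\}}|\partial_ju|\,dx\Big)^\kappa\le C_p\int_{\{\lambda>\tau\}}G\,dx.
\]
Next integrate over $\tau\in(0,1)$, using $\lambda=\int_0^1\mathbf 1_{\{\lambda>\tau\}}\,d\tau$ and Jensen's inequality again:
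\[
\Big(\int_\XX|\partial_ju|\,\lambda\,dx\Big)^\kappa\le C_p\int_\XX G\lambda\,dx.
\]
Take $\kappa$-th roots, sum over $j$ and apply \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Almost everywhere on $\XX$ we have $T_k(x)=x-(\nabla\phi_k(x))^{(q-1)}$ and $|\nabla\phi_k(x)|=|x-T_k(x)|^{p-1}\le1$. Let $\sigma=\max\{2,p-1\}$, so that $1/\sigma\le\min\{q-1,1\}$. By \eqref{eq:holder} with $\alpha=q-1$, and since $|\nabla u|\le2$,
\[
|T_1-T_0|^\sigma\le C(p)\,|\nabla u|\qquad\text{a.e.\ on }\XX.
\]
Theorem~\ref{thm:grad-gap} and Lemma~\ref{lem:gap} now give
\[
\|T_1-T_0\|_{L^2(\rho)}\le\|T_1-T_0\|_{L^\sigma(\rho)}\le C\,\WW_1(\mu_0,\mu_1)^{1/(\kappa\sigma)}.
\]
Finally, $\kappa\sigma$ equals $2p/(p-1)$ for $1<p<2$, equals $4$ for $2\le p\le3$, and equals $2(p-1)$ for $p>3$.
\end{proof}

\end{document}
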